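\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Odd length and torsion in real Schubert varieties]{Odd length and torsion in the homology of real Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign-twisted generating function of the odd length over a lower Bruhat interval is a graded Euler characteristic of a real Schubert variety. For real flag manifolds of type $A$, all torsion in homology is known to have order two. We prove that real Schubert varieties obey no such restriction. After inverting $2$, the reduced homology of any finite simplicial complex occurs as a direct summand at a single value of the odd length. Every nontrivial finite abelian group $A$ is a direct summand of an integral homology group of a Schubert variety of complete flags in $\R^n$, with $n=O((\log|A|)^2)$. In particular, for some $c>0$ and all large $n$, every prime up to $\exp(c\sqrt n)$ occurs as torsion.
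\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Odd length}
The \emph{odd length} $L(u)$ of a permutation $u$ in the symmetric group $\Sn_n$ counts the pairs $i<j$ such that $u(i)>u(j)$ and $j-i$ is odd. Klopsch and Voll \cite{KV09} introduced it to count non-degenerate flags in finite formed spaces. Stasinski and Voll \cite{SV14} found its analogue in type $B$, and Brenti and Carnevale \cite{BC19} extended it to all Weyl groups.

Its best known feature is the cancellation in the sums
\[
\sum_u(-1)^{\ell(u)}x^{L(u)},
\]
where $\ell$ is the Coxeter length. Over a whole Weyl group the sum collapses to a short product \cite{BC19,Ste19}. Product formulas for all parabolic quotients were proved in \cite{BC17} for type $A$, in \cite{BC17,Lan18} for type $B$, and by Gu and Yu \cite{GY23} for type $D$. A basic tool in this subject is to cancel two permutations that differ by exchanging entries in positions of the same parity.

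Such exchanges, when they are Bruhat covers, define the cellular differential of the real flag manifold. Homology therefore measures what they fail to cancel. The purpose of this paper is to show that on lower Bruhat intervals this remainder is as complicated as the homology of an arbitrary finite complex.

\subsection{Real Schubert varieties}
For $w\in\Sn_n$, the \emph{real Schubert variety} $X_w$ is the space of complete flags $F_1\subset\cdots\subset F_n=\R^n$ such that
\[
\dim(F_i\cap\R^j)\geq|\{k\leq i\mid w(k)\leq j\}|\qquad\text{for all } i,j.
\]
It has one cell of dimension $\ell(u)$ for each $u\leq w$. The differential preserves $L$ (see Lemma \ref{lem:grading}), so $H_k(X_w)=\bigoplus_lH_{k,l}(X_w)$, and over any field $\Bbbk$ we have
\begin{equation}\label{eq:euler}
\sum_{u\leq w}(-1)^{\ell(u)}x^{L(u)}=\sum_{k,l}(-1)^k\dim H_{k,l}(X_w;\Bbbk)\,x^l.
\end{equation}
For whole flag manifolds, a grading of this kind goes back to Casian and Kodama \cite{CK06}, who defined it by counting blow-ups of the Toda flow.

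The cells form a basis of $H_*(X_w;\mathbb F_2)$, just as they form a basis of the integral homology of the complex Schubert variety. Integral homology in the real case is harder. Ehresmann \cite{Ehr37} showed that all torsion has order two for Grassmannians. Matszangosz \cite{Mat21} proved the same for even flag manifolds and conjectured it for all partial flag manifolds. Hudson, Matszangosz and Wendt settled this conjecture.

\begin{theorem}[\cite{HMW24}]\label{thm:HMW}
All torsion in the integral cohomology of a manifold of partial flags in $\R^n$ has order two.
\end{theorem}

It is natural to ask whether Theorem \ref{thm:HMW} extends to Schubert varieties. If it did, their Betti numbers would be the same over all fields of characteristic different from $2$. We know of no earlier example of a real Schubert variety with torsion of order greater than two.

We show that the extension fails in the strongest sense. Let $\Sigma$ be a simplicial complex with at most $m$ vertices and at most $m$ facets. We construct $w\in\Sn_n$ with $n\leq80m(m+1)$, and integers $d$ and $l$, such that
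\[
\widetilde H_k(\Sigma;\Z[\tfrac12])\quad\text{is a direct summand of}\quad H_{k+d,\,l}(X_w;\Z[\tfrac12])
\]
for all $k$ (see Theorem \ref{thm:main}). The splitting exists on integral chains, so it also controls the prime $2$. We deduce that \emph{every finite abelian group is a direct summand of an integral homology group of a real Schubert variety} (see Theorem \ref{thm:torsion}). The largest torsion prime grows faster than any polynomial in $n$, in each of the classical types (see Corollary \ref{coro:primes}).

Two earlier results are close in spirit. Choi and Park \cite{CP17} constructed real toric manifolds with arbitrary odd torsion. Williamson \cite{Wil17} found exponentially large torsion primes in the local intersection cohomology of complex Schubert varieties. Our theorem concerns ordinary homology, and its proof is independent of both.

\subsection{Outline}
The idea is to find a copy of a face poset inside a Bruhat interval that the differential does not connect to any other element.

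Section \ref{sec:prel} recalls the Bruhat order and the cellular differential. In Section \ref{sec:color} we replace the parity of positions by an arbitrary two-coloring, and show that this extra freedom costs only a factor of four in $n$ (see Proposition \ref{prop:straight}).

Section \ref{sec:bars} contains the main construction. We encode a relation $R\subseteq[m]\times[m]$ by thin crossing rectangles, called bars, in the diagram of a permutation. We then add points that remove all unwanted covers from below (see Proposition \ref{prop:realize}).

We prove the main theorem in Section \ref{sec:main} and derive the statements on torsion in Section \ref{sec:torsion}.

\section{Preliminaries}\label{sec:prel}

Write $[n]:=\{1,\ldots,n\}$. A \emph{configuration} is a finite subset of $\R^2$ in which no two points share an abscissa or an ordinate. Ranking the coordinates turns a configuration of $n$ points into the diagram $\{(i,u(i))\mid i\in[n]\}$ of a unique $u\in\Sn_n$, with which we identify it.

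The compass directions NW, NE, SW and SE are always strict. Two points form an \emph{inversion} if one is NW of the other. Any two points of a configuration $U$ are opposite corners of a closed axis-parallel rectangle, called \emph{empty} if it contains no third point of $U$. To \emph{flip} the pair is to replace it by the other two corners.

Let $r_U(z)$ be the number of points of $U$ that are SW of $z$. We compare such functions only away from the horizontal and vertical lines through the points involved. Flipping a non-inversion with rectangle $T$ subtracts the indicator function $\one_T$ from $r_U$. For configurations $U$ and $U'$ occupying the same horizontal and vertical lines, the Bruhat order has the following description \cite[Section 2.1]{BB05}:
\begin{itemize}
\item $U\leq U'$ if and only if $r_U\geq r_{U'}$;
\item $U'$ covers $U$, written $U\lessdot U'$, if and only if it is obtained from $U$ by flipping a non-inversion with empty rectangle.
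\end{itemize}

Let $C(w)$ be the integral cellular chain complex of $X_w$. Its basis is the interval $[\id,w]$, with $u$ in degree $\ell(u)$. Its differential is given by the type $A$ case of a theorem of Kocherlakota.

\begin{theorem}[\cite{Koc95}; see also \cite{LR22,RS19}]\label{thm:Koc}
The coefficient of $u'$ in $\partial u$ is $\pm2$ if $u'\lessdot u$ and the two positions in which $u'$ and $u$ differ have the same parity. Otherwise it is $0$.
\end{theorem}

For example, $\partial(231)=\pm2\cdot(132)$, and $X_{231}$ is a Klein bottle. We will not need the signs.

\begin{lemma}\label{lem:grading}
The differential preserves the odd length. Thus $C(w)=\bigoplus_lC(w)_l$, where $C(w)_l$ is spanned by the $u\leq w$ with $L(u)=l$.
\end{lemma}
\begin{proof}
Let $u'\lessdot u$ differ in positions $i\equiv j\pmod 2$. The pair $\{i,j\}$ does not contribute to $L$. For any other position $k$, the number of inversions among $\{i,k\}$ and $\{j,k\}$ is the same in $u$ and $u'$, because the flipped rectangle is empty. Since $k-i\equiv k-j\pmod2$, we get $L(u)=L(u')$.
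\end{proof}

We write $H_{k,l}(X_w;\Lambda):=H_k(C(w)_l\otimes\Lambda)$. Taking Euler characteristics gives \eqref{eq:euler}.

\section{Coloring and straightening}\label{sec:color}

In this section we give a combinatorial condition under which a simplicial chain complex splits off $C(w)$. We then show that it suffices to verify the condition for any two-coloring of the positions.

\subsection{Coloring}
A \emph{coloring} is a map $\kappa:[n]\to\{\text{white},\text{black}\}$. It gives the point $(i,u(i))$ the color $\kappa(i)$. The coloring is \emph{alternating} if $\kappa(i)\neq\kappa(i+1)$ for all $i<n$. A Bruhat cover is \emph{monochromatic} if the two flipped points have the same color. All simplicial complexes are finite and contain the empty face.

\begin{defn}\label{def:realize}
The pair $(w,\kappa)$ \emph{realizes} a simplicial complex $\Delta$ if there is an injection $\varphi:\Delta\to[\id,w]$ with the following property. The monochromatic covers in $[\id,w]$ with at least one end in $\varphi(\Delta)$ are exactly
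\[
\varphi(\sigma\setminus\{y\})\lessdot\varphi(\sigma),\qquad y\in\sigma\in\Delta.
\]
\end{defn}

For example, let $w=3412$ and let only the third position be black. Then $1324$, $3124$ and $1423$ realize the complex with two isolated vertices.

Let $D(\Delta)$ denote the augmented simplicial chain complex of $\Delta$ over $\Z$, with its differential multiplied by $2$.

\begin{lemma}\label{lem:summand}
Suppose that $(w,\kappa)$ realizes $\Delta$ and that $\kappa$ is alternating. Put $v=\varphi(\emptyset)$. Then $D(\Delta)$, with degrees raised by $\ell(v)+1$, is isomorphic to a direct summand of $C(w)_{L(v)}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Koc}, both $\varphi(\Delta)$ and its complement span subcomplexes of $C(w)$. We have $\ell(\varphi(\sigma))=\ell(v)+|\sigma|$, and $L(\varphi(\sigma))=L(v)$ by Lemma \ref{lem:grading}. Moreover,
\[
\tfrac12\partial\varphi(\sigma)=\sum_{y\in\sigma}\pm\varphi(\sigma\setminus\{y\}).
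\]
We make these signs the simplicial ones by induction on $|\sigma|$. Once this is done for the smaller faces, the right-hand side is a reduced simplicial cycle on the boundary of $\sigma$ with coefficients $\pm1$. It is therefore the simplicial boundary of $\sigma$ up to one sign, which we absorb into the basis element $\varphi(\sigma)$.
\end{proof}

\subsection{Straightening}
Any coloring can be made alternating by placing a ribbon of new points below the diagram.

\begin{prop}\label{prop:straight}
If $(w,\kappa)$ realizes $\Delta$, where $w\in\Sn_n$, then some $\widehat w\in\Sn_{n'}$ with $n'\leq4n$ realizes $\Delta$ with an alternating coloring.
\end{prop}
\begin{proof}
Put $t_1=0$. For $i\in[n]$, let $t_{i+1}=t_i+1$ if $i<n$ and $\kappa(i)=\kappa(i+1)$, and let $t_{i+1}=t_i$ otherwise. For $u\in\Sn_n$, let $\widehat u$ be the diagram of $u$ together with the points
\[
f_{ij}=\Big(i+\frac{j-t_i+1}{4},\ -j-\frac{i}{n+1}\Big),\qquad i\in[n],\quad t_i\leq j\leq t_{i+1}+1.
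\]
There are at most $3n$ new points, and they lie below all the old ones. Hence $u\leq u'$ if and only if $\widehat u\leq\widehat{u'}$, and likewise for covers. In $\widehat u$, the positions of the $i$th and $(i+1)$st old points differ by $t_{i+1}-t_i+3$. So one of the two alternating colorings extends $\kappa$.

It remains to show that no monochromatic cover in $[\id,\widehat w]$ with an end of the form $\widehat u$ flips a new point. The functions $r_{\widehat u}$ and $r_{\widehat w}$ agree below the old points. Flipping a non-inversion that contains a new point therefore leaves $[\id,\widehat w]$.

Now consider inversions. A point $f_{ij}$ is NW of a different point $f_{i'j'}$ if and only if $i\leq i'$ and $j\leq j'$. If $i=i'$ or $j<t_{i+1}$, their rectangle contains $f_{i,j+1}$. Otherwise it contains $f_{i+1,j}$. Similarly, the rectangle of $(i,u(i))$ and a new point to its right contains $f_{i,t_i}$. Thus an inversion with empty rectangle that involves a new point is one of
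\[
\{(i,u(i)),f_{i,t_i}\},\qquad\{f_{ij},f_{i,j+1}\},\qquad\{f_{ij},f_{i+1,j}\}.
\]
The positions in these pairs differ by $1$, $1$ and $3$, respectively, so none is monochromatic. Hence $\sigma\mapsto\widehat{\varphi(\sigma)}$ is the required injection.
\end{proof}

\section{Bars and dominoes}\label{sec:bars}

Fix $m\geq1$ and a relation $R\subseteq[m]\times[m]$. On the disjoint union of two copies of $[m]$, define the simplicial complex
\[
\Delta_R:=\{P\sqcup Q\mid P,Q\subseteq[m],\ P\times Q\subseteq R\}.
\]
In this section we realize $\Delta_R$. Subsection \ref{sub:bars} controls the covers going up from the chosen elements, and Subsection \ref{sub:dominoes} controls those going down.

\subsection{Bars}\label{sub:bars}
We obtain our permutations from the corners of a plane region. Let $\varepsilon=1/(10m)$ and $\theta=\varepsilon/(2m)$. Put
\[
G:=\bigcup_{k=0}^{2m}\,[k,k+1]\times[-\beta_k\varepsilon,\alpha_k\varepsilon],
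\]
where
\[
\beta_k=1+\lceil k/2\rceil,\qquad \alpha_k=k+2\ \text{ for }k<2m,\qquad\alpha_{2m}=1.
\]
A superscript $t$ denotes the exchange of the two coordinates. For $j\in[m]$, let $G_j:=G+(j\theta,2j-1)$, and define
\[
\Omega:=\bigcup_{j=1}^m(G_j\cup G_j^t).
\]
The set $G_j$ lies in the \emph{band} $|y-(2j-1)|<1/3$. Its steps at the abscissa $2i-1+j\theta$, $i\in[m]$, are hidden inside $G_i^t$. The boundary of $\Omega$ consists of disjoint polygons with horizontal and vertical sides, no two of which lie on the same line.

Each horizontal side is a top side or a bottom side of $\Omega$. Let $V$ consist of the right ends of the top sides and the left ends of the bottom sides, and let $Y$ consist of the remaining corners. Counting the sides that pass below a given point, we find
\begin{equation}\label{eq:omega}
r_V-r_Y=\one_\Omega.
\end{equation}
Since this vanishes above $\Omega$, each vertical side also has one end in $V$ and one in $Y$. So $V$ and $Y$ are configurations on the same lines. Taking a mixed difference in \eqref{eq:omega} gives
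\begin{equation}\label{eq:mixed}
\one_V(z)-\one_Y(z)=\omega_{NE}+\omega_{SW}-\omega_{NW}-\omega_{SE},
\end{equation}
where the terms on the right are the values of $\one_\Omega$ in the four quadrants close to $z$. In particular, $V^t=V$.

Explicitly, $V$ consists of the following points and their transposes, for $i,j\in[m]$:
\begin{align*}
a_j&=(j\theta,\ 2j-1-\varepsilon),\\
a_j'&=(2m+1+j\theta,\ 2j-1+\varepsilon),\\
b_{ij}&=(2i-1-(j+1)\varepsilon,\ 2j-1+2i\varepsilon),\\
c_{ij}&=(2i-1+2j\varepsilon,\ 2j-1-(i+1)\varepsilon),\\
d_{ij}&=(2i+j\theta,\ 2j-1+(2i+1)\varepsilon).
\end{align*}
Since $b_{ij}^t=c_{ji}$, we have $|V|=4m(m+1)$. Color the points $b_{ij}$ and $c_{ij}$ black, and all other points of $V$ white.

\begin{defn}
Let $B_j$ be the rectangle of $a_j$ and $a_j'$. The rectangles $B_j$ and $B_j^t$ are the horizontal and vertical \emph{bars}. The two points spanning a bar are its \emph{ends}.
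\end{defn}

The bars lie in $\Omega$. The ends of a horizontal bar are consecutive in height among the points of $V$, and those of a vertical bar are consecutive from left to right. Figure \ref{fig:one} shows the case $m=1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\filldraw[fill=black!12] (1,3)--(3,3)--(3,1)--(5,1)--(5,2)--(8,2)--(8,4)--(7,4)--(7,6)--(6,6)--(6,7)--(4,7)--(4,8)--(2,8)--(2,5)--(1,5)--cycle;
\draw[dashed] (1,3) rectangle (8,4);
\draw[dashed] (3,1) rectangle (4,8);
\foreach \x/\y in {1/3,3/1,8/4,4/8,7/6,6/7} \filldraw[fill=white] (\x,\y) circle (5pt);
\foreach \x/\y in {2/5,5/2} \fill (\x,\y) circle (5pt);
\end{tikzpicture}
\caption{The region $\Omega$ and its bars for $m=1$, after ranking the coordinates. Here $V=35182764$ and $Y=58371642$.}\label{fig:one}
\end{figure}

For $P,Q\subseteq[m]$, let $V_{P,Q}$ be obtained from $V$ by flipping the ends of $B_i^t$ for $i\in P$ and of $B_j$ for $j\in Q$. The flipped ends remain white. Then
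\begin{equation}\label{eq:flip}
r_V-r_{V_{P,Q}}=\sum_{i\in P}\one_{B_i^t}+\sum_{j\in Q}\one_{B_j}.
\end{equation}

At the crossing of $G_i^t$ and $G_j$, the configuration $Y$ has the two points
\[
(2i-1,2j-1)-\varepsilon(j,i)\quad\text{and}\quad(2i-1,2j-1)+\varepsilon(2j+1,2i+1).
\]
Their rectangle $T_{ij}$ contains $B_i^t\cap B_j$. It lies in $\Omega$, since its part below the height $2j-1+2i\varepsilon$ lies in $G_j$ and the rest lies in $G_i^t$. The rectangles $T_{ij}$ are pairwise disjoint. Let $Y_R$ be obtained from $Y$ by flipping these pairs for all $(i,j)\in R$. Then
\begin{equation}\label{eq:YR}
r_V-r_{Y_R}=\one_\Omega+\sum_{(i,j)\in R}\one_{T_{ij}},
\end{equation}
and this function vanishes outside $\Omega$.

\begin{lemma}\label{lem:bars}
Let $P,Q\subseteq[m]$.
\begin{enumerate}
\item\label{it:below} We have $V_{P,Q}\leq Y_R$ if and only if $P\times Q\subseteq R$.
\item\label{it:only} If two points of $V_{P,Q}$ of the same color span an empty rectangle contained in $\Omega$, then this rectangle is a bar.
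\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:below} The function \eqref{eq:flip} equals $2$ on the squares $B_i^t\cap B_j$ with $(i,j)\in P\times Q$, and is at most $\one_\Omega$ elsewhere. Compare it with \eqref{eq:YR}.

\eqref{it:only} A rectangle in $\Omega$ lies in a single band or a single transposed band. Indeed, otherwise it contains a point whose two coordinates both avoid the intervals defining the bands. By symmetry, we may assume that it lies in the band of $G_j$.

Drop the index $j$, and write $a$ and $a'$ for the left and right ends of $B_j$, whether flipped or not. From left to right, the points in the band are
\[
a,\ b_1,c_1,d_1,\ \ldots,\ b_m,c_m,d_m,\ a'.
\]
From bottom to top they are
\[
c_m,\ldots,c_1,\ \{a,a'\},\ b_1,d_1,\ldots,b_m,d_m.
\]
We go through the monochromatic pairs other than $\{a,a'\}$, with $i<k$.
\begin{itemize}
\item The rectangles of $\{b_i,b_k\}$ and $\{c_i,b_k\}$ contain $d_i$.
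\item The rectangle of $\{b_i,c_k\}$ contains $c_i$.
\item The rectangles of $\{a,d_i\}$ and $\{d_i,d_k\}$ contain $b_i$ and $b_k$, respectively.
\item The rectangle of $\{b_i,c_i\}$ has its SW corner outside $\Omega$.
\item The rectangle of $\{d_i,a'\}$ has its NE corner outside $\Omega$.
\item The rectangle of $\{c_i,c_k\}$ contains the points just SE of $c_i$, which are outside $\Omega$.
\end{itemize}
In each case the rectangle is not empty or is not contained in $\Omega$.
\end{proof}

\subsection{Dominoes}\label{sub:dominoes}
The configuration $V$ still has monochromatic inversions with empty rectangles. We now obstruct them by adding points outside $\Omega$. Adding points where two rank functions agree is the device behind the interval pattern embeddings of Woo and Yong \cite{WY08}. Here we must also keep the added points from creating new inversions of the same kind.

Put $N=|V|$, and reparametrize the axes so that $V$ is a diagram in $[N]\times[N]$. A \emph{cell} is an open unit square with integer vertices. Each cell is either contained in $\Omega$ or disjoint from it, and in the latter case we call it \emph{free}. A free cell is \emph{inner} if it lies SE of some point of $V$ and NW of some point of $V$.

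\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item\label{it:corner} If a cell is free and its left and upper neighbors are not, then its NW vertex belongs to $V$. The same holds for the right and lower neighbors and the SE vertex.
\item\label{it:row} No inner cell lies in the row of a horizontal bar or the column of a vertical bar.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:corner} At this vertex the right-hand side of \eqref{eq:mixed} is positive.

\eqref{it:row} A free cell in the row of $B_j$ is to the left of $a_j$ or to the right of $a_j'$. But no point of $V$ is NW of $a_j$ or SE of $a_j'$. Vertical bars follow by transposition.
\end{proof}

Let $\eta=1/(4N)$ and $\tau=\eta/4$. The \emph{domino} centered at a point $o$ consists of a white point $o+(-\tau,\tau)$ and a black point $o+(\tau,-\tau)$. We call these two points \emph{partners}.

For each white point $z=(s,h)$ of $V$, let $K_z$ be the cell with NW vertex $z$. Add points by the following rules.
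\begin{enumerate}
\item[(G1)] If $K_z$ is inner, add the black point $z+(\tau,-\tau)$, and call it the partner of $z$.
\item[(G2)] If $K_z$ is not free, let $K$ be the first free cell to its right in the same row. If $K$ is inner, add the domino centered on the top side of $K$ at distance $(N+1-h)\eta$ from the left end. This is the \emph{row guard} of $z$.
\item[(G3)] If $K_z$ is not free, let $K$ be the first free cell below it in the same column. If $K$ is inner, add the domino centered on the left side of $K$ at distance $s\eta$ from the top end. This is the \emph{column guard} of $z$.
\end{enumerate}
For the black points of $V$, apply the same rules after a half-turn about the center of $[1,N]^2$ and an exchange of the colors. Let $F$ be the set of all added points. Then $|F|\leq4N$.

\begin{lemma}\label{lem:guards}
The set $V\cup F$ is a configuration with the following properties.
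\begin{enumerate}
\item\label{it:free} Each point of $F$ lies in a free cell. For a white point, this cell is NW of a point of $V$. For a black point, it is SE of a point of $V$.
\item\label{it:between} If a point has a coordinate strictly between the corresponding coordinates of two partners, then these partners form a guard of that point.
\item\label{it:adjacent} No point of $F$ lies in the row of a horizontal bar or the column of a vertical bar.
\end{enumerate}
\end{lemma}
\begin{proof}
The centers of the row guards have abscissae at distance at least $\eta$ from one another and from the integers. Every other added point has its abscissa within $\tau$ of the point of $V$ for which it was added, and belongs to either its partner or its column guard. A point of $V$ cannot have both. The same holds for ordinates, with rows and columns exchanged. Hence $V\cup F$ is a configuration and \eqref{it:between} holds.

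In (G2), the NW vertex of $K$ has the height of $z$ and differs from $z$, so it is not in $V$. By Lemma \ref{lem:cells}\eqref{it:corner}, the cell above $K$ is free. The guard has its black point in the inner cell $K$ and its white point in the cell above, which gives \eqref{it:free}. The other guards are symmetric, and (G1) is immediate.

The ends of a bar are white convex corners of $\Omega$ with $K_z$ free, so they have no guards. Thus the height of an added point either lies in the row of an inner cell, or is within $\tau$ of the height of a point of $V$ that is not an end of a bar. The same holds for abscissae. Now \eqref{it:adjacent} follows from Lemma \ref{lem:cells}\eqref{it:row}.
\end{proof}

\begin{lemma}\label{lem:down}
No monochromatic inversion of $V\cup F$ has an empty rectangle.
\end{lemma}
\begin{proof}
Suppose that $p$ is NW of $q$, that they have the same color, and that their rectangle is empty. The rules and the properties used below are invariant under the half-turn with exchange of colors. So we may assume that $p$ and $q$ are white.

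If $p$ has a partner, then by Lemma \ref{lem:guards}\eqref{it:between} the partner lies in the rectangle, unless $p$ belongs to a guard of $q$. But the guards of the white point $q$ lie to its right or below it. Hence $p$ has no partner. It follows that $p\in V$ and that $K_p$ is not inner.

We next choose an inner cell $E$ lying SE of $p$. If $q\in V$, then Lemma \ref{lem:bars}\eqref{it:only} provides a free cell $E$ in the rectangle, because the ends of a bar do not form an inversion in $V$. If $q\in F$, let $E$ be the cell containing $q$, which is inner by Lemma \ref{lem:guards}\eqref{it:free}.

Starting from $E$, move up or left through free cells SE of $p$ for as long as possible, and let $E'$ be the last cell. It is inner. Suppose that $E'$ is in neither the row nor the column of $K_p$. Then its NW vertex belongs to $V$ by Lemma \ref{lem:cells}\eqref{it:corner} and lies inside the rectangle, a contradiction. The reflection $(x,y)\mapsto(N+1-y,N+1-x)$ preserves the direction NW and exchanges (G2) and (G3). We may therefore assume that $E'$ is in the row of $K_p$.

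The first free cell $K$ of this row to the right of $p$ is $E'$ or lies to its left, so it is inner. In particular, $K\neq K_p$, and $p$ has a row guard. Let $g\in K$ be its black point, which is SE of $p$. We claim that $g$ is NW of $q$.

The cell $E$ is neither above nor to the left of $K$, so the claim is clear if $q\in V$. Let $q\in F$. Since $g$ is the highest point below $p$, it is higher than $q$. If $E$ and $K$ are in different columns, we are done. Otherwise, note that $g$ lies in the left half of its cell. An added white point lies in the left half of its cell only if it belongs to the row guard of a white point $z$. If this happens for $q$, then $z$ is lower than $p$. By (G2), the center of its guard is farther to the right than that of the guard of $p$, by at least $\eta>2\tau$. In all cases $g$ is to the left of $q$.

Thus $g$ lies inside the rectangle, a contradiction.
\end{proof}

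We can now prove the main result of this section.

\begin{prop}\label{prop:realize}
The complex $\Delta_R$ is realized by a pair $(w,\kappa)$ with $w\in\Sn_n$ and $n\leq20m(m+1)$.
\end{prop}
\begin{proof}
Let $w=Y_R\cup F$, which has at most $5N$ points. Let $\kappa$ give each position the color of its point in $V\cup F$, and put
\[
\varphi(P\sqcup Q)=V_{P,Q}\cup F.
\]
Adding $F$ does not change differences of rank functions. By Lemma \ref{lem:bars}\eqref{it:below}, $\varphi$ maps $\Delta_R$ injectively into $[\id,w]$. The bars are empty and have white ends, so the relations in Definition \ref{def:realize} are monochromatic covers. We must show that every monochromatic cover in $[\id,w]$ with an end $u=\varphi(P\sqcup Q)$ flips a bar. Its other end then lies in $\varphi(\Delta_R)$, again by Lemma \ref{lem:bars}\eqref{it:below}.

Suppose first that $u\lessdot u'\leq w$, and let $T$ be the flipped rectangle. Then
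\[
\one_T=r_u-r_{u'}\leq r_V-r_{Y_R},
\]
so $T\subseteq\Omega$ by \eqref{eq:YR}. The flipped points are therefore not in $F$, and $T$ is a bar by Lemma \ref{lem:bars}\eqref{it:only}.

Now suppose that $u'\lessdot u$. We regard $u$ as obtained from $V\cup F$ by moving the ends of each flipped horizontal bar vertically, and those of each flipped vertical bar horizontally. This preserves colors. By Lemma \ref{lem:guards}\eqref{it:adjacent}, the only change in relative positions is that the two ends of each flipped bar become an inversion. Consider any other monochromatic inversion of $u$, with $p$ NW of $q$. It is also an inversion of $V\cup F$. By Lemma \ref{lem:down}, that configuration has a point SE of $p$ and NW of $q$. Both relations persist in $u$, so the rectangle is not empty. Hence $u'$ is obtained by flipping a bar.
\end{proof}

\section{Simplicial complexes in $C(w)$}\label{sec:main}

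In this section we combine the preceding results. Let $\Sigma$ be a simplicial complex with at least one vertex. Suppose that its vertices lie in $[m]$ and that its facets are $\sigma_1,\ldots,\sigma_m$, with repetitions allowed. Put
\[
R(\Sigma):=\{(i,j)\mid i\in\sigma_j\}.
\]
The following fact is known (see \cite{NR09}); we include its short proof.

\begin{lemma}\label{lem:susp}
The complex $\Delta_{R(\Sigma)}$ is homotopy equivalent to the suspension of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\Delta_1$ be the full simplex on the first copy of $[m]$. Let $\Delta_2$ be the union of the closed stars of the vertices of the second copy. Every intersection of some of these stars is a cone, so $\Delta_2$ is contractible by the nerve theorem. Finally, $\Delta_1\cup\Delta_2=\Delta_{R(\Sigma)}$ and $\Delta_1\cap\Delta_2=\Sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a nonempty simplicial complex with at most $m$ vertices and at most $m$ facets. Then there are $n\leq80m(m+1)$, $w\in\Sn_n$ and $l\geq0$ such that $D(\Delta_{R(\Sigma)})$ is isomorphic, up to a shift of degrees, to a direct summand of $C(w)_l$.

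In particular, there is an integer $d$ such that
\[
\widetilde H_k(\Sigma;\Lambda)\quad\text{is a direct summand of}\quad H_{k+d,\,l}(X_w;\Lambda)
\]
for all $k$ and all commutative rings $\Lambda$ in which $2$ is invertible.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:realize} and \ref{prop:straight}, some $w\in\Sn_n$ with $n\leq80m(m+1)$ realizes $\Delta_{R(\Sigma)}$ with an alternating coloring. Lemma \ref{lem:summand} gives the first assertion. Multiplying a differential by a unit does not change homology. So the second assertion follows from Lemma \ref{lem:susp}, with $d=\ell(\varphi(\emptyset))+2$.
\end{proof}

A nonempty intersection of a Bruhat interval with a one-sided parabolic coset is again an interval \cite{Mar22,OR22}. The bars alone show that double cosets behave very differently.

\begin{coro}
For every $R\subseteq[m]\times[m]$, the face poset of $\Delta_R$ is isomorphic to the intersection of a lower Bruhat interval with a parabolic double coset in $\Sn_{4m(m+1)}$.
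\end{coro}
\begin{proof}
Flipping horizontal bars is left multiplication by commuting simple reflections, and flipping vertical bars is right multiplication by commuting simple reflections. Thus the $V_{P,Q}$ form a parabolic double coset. By \eqref{eq:flip}, they are ordered by inclusion of $P\sqcup Q$. Intersect with $[\id,Y_R]$ and apply Lemma \ref{lem:bars}\eqref{it:below}.
\end{proof}

\section{Torsion in integral homology}\label{sec:torsion}

We finally apply Theorem \ref{thm:main} to complexes with prescribed torsion. We use the following result of Newman \cite[Section 3]{New19}, which refines a construction of Speyer. For every integer $q\geq2$, there is a two-dimensional simplicial complex with $O(\log q)$ faces whose first homology group has torsion subgroup $\Z/q$.

\begin{theorem}\label{thm:torsion}
There is an absolute constant $M$ with the following property. Every nontrivial finite abelian group $A$ is isomorphic to a direct summand of $H_k(X_w;\Z)$ for some $k$ and some $w\in\Sn_n$ with $n\leq M(\log|A|)^2$.
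\end{theorem}
\begin{proof}
Write $A=(\Z/2)^t\oplus\bigoplus_i\Z/q_i$, where the $q_i$ are prime powers greater than $2$. Let $q_i'=q_i$ if $q_i$ is odd, and $q_i'=q_i/2$ otherwise. Let $\Sigma$ be the disjoint union of a point and Newman's complexes for the integers $q_i'$. We can apply Theorem \ref{thm:main} with some $m=O(\log|A|)$ satisfying $m\geq t+3$. It suffices to show that $A$ is a direct summand of $H_2(D(\Delta))$, where $\Delta=\Delta_{R(\Sigma)}$.

Let $\delta_1,\ldots,\delta_r$ be the nonzero invariant factors of the simplicial boundary map $C_3(\Delta)\to C_2(\Delta)$. By Lemma \ref{lem:susp}, the torsion subgroup of $H_2(\Delta;\Z)$ is
\[
\bigoplus_j\Z/\delta_j\cong\bigoplus_i\Z/q_i'.
\]
Doubling the differential doubles each invariant factor. So the torsion subgroup of $H_2(D(\Delta))$ is
\[
\bigoplus_j\Z/2\delta_j\cong(\Z/2)^s\oplus\bigoplus_i\Z/q_i,
\]
where $s$ is the number of odd $\delta_j$. This number is the rank of the boundary map modulo $2$. The faces $\{1,2,3,j\}$, $4\leq j\leq m$, in the first copy of $[m]$ have linearly independent boundaries modulo $2$. Hence $s\geq m-3\geq t$, which proves the theorem.
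\end{proof}

\begin{coro}\label{coro:primes}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$. For every integer $q$ with $2\leq q\leq\exp(c\sqrt n)$, some $w\in\Sn_n$ has $\Z/q$ as a direct summand of $H_*(X_w;\Z)$. The same holds for Schubert varieties in the complete flag manifolds of the split real groups of types $B_n$, $C_n$ and $D_n$.
\end{coro}
\begin{proof}
The Schubert variety of an element of a standard parabolic subgroup is isomorphic to the corresponding Schubert variety of the Levi subgroup. For $n'\leq n$, the group $\Sn_{n'}$ is a standard parabolic subgroup of each of the Weyl groups in question. Apply Theorem \ref{thm:torsion} to $\Z/q$, with $c=M^{-1/2}$.
\end{proof}

\begin{remark}
By the universal coefficient theorem, for every odd prime $p$ there is a real Schubert variety whose Betti numbers over $\mathbb F_p$ and over $\mathbb Q$ differ. Thus the individual terms on the right-hand side of \eqref{eq:euler} depend on the characteristic even away from $2$, although their alternating sum does not. Likewise, taking $q$ to be a power of $2$ shows that the mod $2$ Bockstein spectral sequence can have nonzero differentials on arbitrarily late pages. Our construction does not determine the smallest $n$ for which odd torsion occurs.
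\end{remark}

\end{document}
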